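\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Out}{\mathrm{Out}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}[2]{\tfrac{#1}{#2}}

\title[Euler characteristics without a computer]
{Euler characteristics in formal symplectic geometry without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morita, Sakasai and Suzuki determined by computer the Euler characteristics of
Kontsevich's commutative, Lie and associative complexes up to weights $20$, $18$
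and $16$. We give a proof which can be followed by hand. One Gaussian integral
covers the three cases. In the commutative and associative cases it is a product
of Gamma integrals. In the Lie case we reduce it to an integral in one variable,
whose moments are {\it integers} satisfying a triangular recursion. In particular
we obtain the integral Euler characteristic of $\Out F_n$ for all $n\le 10$.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

Kontsevich \cite{K1,K2} attached a Lie algebra of symplectic derivations to each
of commutative, Lie and associative algebra. He identified their stable homologies
in terms of graph homology, the groups $\Out F_n$ and the moduli spaces of curves.
Morita, Sakasai and Suzuki \cite{MSS} computed the Euler characteristics of these
homologies in low weights, and thereby found that $\Out F_n$ has rational
cohomology in odd degrees. Our aim is to prove their result in an elementary way.

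Let $H$ be the standard representation of $\Sp=\Sp(2g,\Q)$ and let
$\mathcal{L}=\oplus_k\mathcal{L}_k$ be the free Lie algebra on $H$. The degree $k$
parts of the three Lie algebras are
\[
\mathfrak{c}_g(k)=S^{k+2}H,\quad
\mathfrak{h}_{g,1}(k)=\mathrm{Ker}\bigl(H\otimes\mathcal{L}_{k+1}
\xrightarrow{[\ ,\ ]}\mathcal{L}_{k+2}\bigr),\quad
\mathfrak{a}_g(k)=\bigl(H^{\otimes(k+2)}\bigr)^{\Z/(k+2)}.
\]
A superscript $+$ denotes the part with $k\ge1$, and a subscript $\infty$ the limit
$g\to\infty$. The {\it weight} $w$ of a chain is the sum of the degrees of its
factors. The following are Theorems 1.1 and 1.2 of \cite{MSS}.

\begin{thm}\label{thm:chi}
The $\Sp$-invariant stable homologies have the Euler characteristics
\begin{align*}
\mathrm{(i)}\ &\chi(H_*(\mathfrak{c}^+_\infty)^{\Sp}_w)=1,2,3,6,8,14,20,32,44,68
&&(w=2,4,\ldots,20),\\
\mathrm{(ii)}\ &\chi(H_*(\mathfrak{h}^+_{\infty,1})^{\Sp}_w)=1,2,4,6,10,16,23,13,-96
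&&(w=2,4,\ldots,18),\\
\mathrm{(iii)}\ &\chi(H_*(\mathfrak{a}^+_\infty)^{\Sp}_w)=2,5,12,24,50,100,188,347
&&(w=2,4,\ldots,16).
\end{align*}
\end{thm}

\begin{thm}\label{thm:e}
Their primitive parts have the Euler characteristics
\begin{align*}
\mathrm{(i)}\ &e(G_*^{(n)})=1,1,1,2,1,2,2,2,1,3&&(n=2,\ldots,11),\\
\mathrm{(ii)}\ &e(\Out F_n)=1,1,2,1,2,1,1,-21,-124&&(n=2,\ldots,10),\\
\mathrm{(iii)}\ &\textstyle\sum_{2g-2+m=n,\ m>0}e(\mathbf{M}_g^m/\mathfrak{S}_m)
=2,2,4,2,6,6,6,1&&(n=1,\ldots,8).
\end{align*}
\end{thm}

\noindent
Here $G_*^{(n)}$ is Kontsevich's complex of connected graphs of rank $n$, and
$\mathbf{M}_g^m$ is the moduli space of genus $g$ curves with $m$ marked points.

The proof in \cite{MSS} finds the dimension of every chain group by decomposing
representations on a computer. In the Lie case of weight $18$ these dimensions add
up to about $9\cdot10^{10}$. Generating functions are also available. First,
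Getzler and Kapranov \cite{GK} expressed Euler characteristics of graph complexes
as Gaussian integrals over power sums, and evaluated the integral in the
associative case. Second, the commutative case was treated by Willwacher and
\v{Z}ivkovi\'c \cite{WZ}, and a formula of Stirling type was found by Borinsky
\cite{Bo}. Third, Borinsky and Vogtmann \cite{BV2} derived a formula for
$e(\Out F_n)$ by counting forested graphs with automorphisms. They evaluated it by
computer for $n\le15$, and Borinsky and Vermaseren \cite{BVer} reached $n=100$.
As far as we know, every existing proof of Theorem \ref{thm:e} (ii) ends with a
computer run.

Our proof of Theorem \ref{thm:chi} uses Weyl's description of symplectic
invariants, the character of $\mathcal{L}$, and calculus. No graphs, operads or
irreducible decompositions appear. The integral of Section \ref{sec:gauss} is of
the type introduced in \cite{GK}. Propositions \ref{prop:c} and \ref{prop:a} are
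the formulas of \cite{Bo} and \cite[Theorem 9.18]{GK}, and the substitutions which
prove them are due to those authors. In our setting each proof takes a few lines.

The new part is the evaluation of the Lie case in Section \ref{sec:h}. It rests on
three observations. The integral is triangular with respect to divisibility, so
all power sums except $p_2$ can be removed by one lemma in one variable. The
moments of $p_2$ then satisfy a linear recursion. Finally these moments are
integers, because $p_2$ is a virtual character, so rounding errors do not
accumulate. Some arithmetic remains, a few thousand elementary operations in the
Lie case, and we print the outcome of each stage.

\section{Preliminaries}\label{sec:p}

Let $\mathfrak{g}$ be one of the three Lie algebras. Taking $\Sp$-invariants is
exact, so for large $g$
\[
\chi(H_*(\mathfrak{g}^+_\infty)^{\Sp}_w)
=\sum_i(-1)^i\dim(\wedge^i\mathfrak{g}^+)_w^{\Sp}.
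\]
This vanishes for odd $w$, since $-1\in\Sp$ acts by $(-1)^w$. Put $h=t^2$ and
\[
Z=\sum_w\chi(H_*(\mathfrak{g}^+_\infty)^{\Sp}_w)\,t^w=\sum_{n\ge0}Z_nh^n,
\qquad h\frac{d}{dh}\log Z=\sum_{n\ge1}\ell_nh^n .
\]
We have $Z_0=1$ and $nZ_n=\sum_{j=1}^n\ell_jZ_{n-j}$, so the $\ell_n$ are integers.
The next theorem is needed only for Theorem \ref{thm:e}.

\begin{thm}[Kontsevich \cite{K1,K2}]
$H_*(\mathfrak{g}^+_\infty)^{\Sp}$ is the free graded commutative algebra on its
primitive part. In degree $i$ and weight $2n$ this part is, respectively,
\[
H_i(G_*^{(n+1)}),\qquad H^{2n-i}(\Out F_{n+1};\Q),\qquad
\bigoplus_{2g-2+m=n,\ m>0}H^{2n-i}(\mathbf{M}_g^m;\Q)^{\mathfrak{S}_m}.
\]
\end{thm}

If $e_n$ is the Euler characteristic of the primitive part of weight $2n$, it
follows that $Z=\prod_n(1-h^n)^{-e_n}$. Hence $\ell_n=\sum_{d\mid n}d\,e_d$. By the
two relations for $\ell_n$, Theorems \ref{thm:chi} and \ref{thm:e} both follow from
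\begin{equation}\label{eq:goal}
(\ell_1,\ell_2,\ldots)=
\begin{cases}
(1,3,4,11,6,18,15,27,13,38,\ldots)&\text{for }\mathfrak{c},\\
(1,3,7,7,11,15,8,-161,-1109,\ldots)&\text{for }\mathfrak{h},\\
(2,6,14,14,32,54,44,22,\ldots)&\text{for }\mathfrak{a}.
\end{cases}
\end{equation}

Let $F(p_1,p_2,\ldots)=\sum_{k\ge0}\ch\mathfrak{g}(k)$ be the
$\mathrm{GL}(H)$-character, written in power sums. With $\mu$ and $\varphi$ the
functions of M\"obius and Euler,
\begin{gather*}
F_{\mathfrak{c}}=\exp\Bigl(\sum_n\frac{p_n}{n}\Bigr)-1-p_1,\qquad
F_{\mathfrak{a}}=-\sum_n\frac{\varphi(n)}{n}\log(1-p_n)-p_1,\\
F_{\mathfrak{h}}=(1-p_1)\sum_n\frac{\mu(n)}{n}\log(1-p_n)+p_1 .
\end{gather*}
The first two are the cycle indices of the symmetric and the cyclic groups. The
third is $p_1\ch\mathcal{L}-(\ch\mathcal{L}-p_1)$, because the bracket is surjective
and $\ch\mathcal{L}=-\sum_n\frac{\mu(n)}{n}\log(1-p_n)$ (see \cite[Chapter 8]{R}).
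In each case $F$ begins with $\ch S^2H=\frac12(p_1^2+p_2)$.

Throughout, $\ep_k=kh^k$, and $\delta_k$ is $1$ for even $k$ and $0$ for odd $k$.
We write Stirling's series as
$\log\Gamma(v)\sim(v-\frac12)\log v-v+\frac12\log2\pi+B(v)$, where
\[
B(v)=\f1{12v}-\f1{360v^3}+\f1{1260v^5}-\f1{1680v^7}+\f1{1188v^9}-\cdots.
\]

\section{Computation of the $\Sp$-invariant parts by a Gaussian integral}
\label{sec:gauss}

Regard the $p_k$ as independent Gaussian variables with mean $-\delta_k$ and
variance $k$, and let $\E$ be the expectation. The following is the moment formula
of Diaconis and Shahshahani \cite{DS}. Its proof by invariant theory is also known
(see \cite{St}).

\begin{lem}\label{lem:DS}
If $V$ is a polynomial $\mathrm{GL}(H)$-module of degree $n\le2g$, then
$\dim V^{\Sp}=\E[\ch V]$.
\end{lem}

\begin{proof}
Write $V=H^{\otimes n}\otimes_{\mathfrak{S}_n}V'$ and average over $\mathfrak{S}_n$.
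It then suffices to show that a permutation $\sigma$ with cycle lengths
$k_1,k_2,\ldots$ has trace $\E[p_{k_1}p_{k_2}\cdots]$ on $(H^{\otimes n})^{\Sp}$.
By Weyl's fundamental theorems \cite{W}, this space has a basis indexed by the
perfect matchings of $\{1,\ldots,n\}$, with one copy of the symplectic form on each
pair. The trace is thus a signed count of the matchings fixed by $\sigma$. Such a
matching may join a $k$-cycle to another $k$-cycle, in $k$ ways and with sign $+1$.
Otherwise $k$ is even and the cycle is joined to itself antipodally, in one way and
with sign $-1$. This is Wick's rule for the stated means and variances.
\end{proof}

Put $x_k=t^kp_k$. From now on indices run up to $60$, and $x_k=0$ for $k>60$.

\begin{prop}\label{prop:Z}
Modulo $t^{21}$ we have
\begin{equation}\label{eq:Z}
Z=\int\exp\Bigl(-\sum_m\frac{F(x_m,x_{2m},x_{3m},\ldots)}{\ep_m}\Bigr)
\prod_k\frac{e^{-\delta_k/2k}\,dx_k}{\sqrt{2\pi\ep_k}},
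\end{equation}
where the integral is taken over $|x_k|\le t^{k-1/10}$ and is replaced by its
asymptotic expansion as $t\to+0$.
\end{prop}

\begin{proof}
Let $F^+=F-\frac12(p_1^2+p_2)$. Then
$\sum_{k\ge1}t^k\ch\mathfrak{g}(k)=h^{-1}F^+(x_1,x_2,\ldots)$. Newton's formula
for exterior powers gives
\[
\Phi:=\sum_{i,w}(-1)^it^w\,\ch(\wedge^i\mathfrak{g}^+)_w
=\exp\Bigl(-\sum_m\frac{F^+(x_m,x_{2m},\ldots)}{\ep_m}\Bigr),
\]
and $Z=\E[\Phi]$ by Lemma \ref{lem:DS}. Every term containing $p_k$ has order at
least $k/3$ in $t$, which justifies the truncation at $60$. The Gaussian density
supplies the quadratic part of $F$, since
\[
\sum_k\frac{(p_k+\delta_k)^2}{2k}
=\sum_m\frac{x_m^2+x_{2m}}{2\ep_m}+\sum_k\frac{\delta_k}{2k}.
\]
On the domain of integration $\log\Phi=O(t^{7/10})$, and the Gaussian mass outside
it is smaller than every power of $t$. Hence the expansion of the integral is
obtained term by term.
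\end{proof}

All later integrals are Laplace expansions in this sense. Their boundary
contributions are smaller than every power of $t$. We may therefore change
variables, integrate by parts, and integrate one variable at a time.

\section{The case of $\mathfrak{c}_g$ and the graph homology}\label{sec:c}

Let $\beta=O(\sqrt\ep)$ and $A=(1+\beta)/\ep$. Euler's integral and Stirling's
series give
\begin{gather}
\int e^{Ay-(e^y-1)/\ep}\frac{dy}{\sqrt{2\pi\ep}}
=\frac{e^{1/\ep}\ep^A\,\Gamma(A)}{\sqrt{2\pi\ep}}=e^{\Psi(\ep,\beta)},
\label{eq:Gamma}\\
\Psi(\ep,\beta)=\frac{(1+\beta)\log(1+\beta)-\beta}{\ep}
-\frac12\log(1+\beta)+B\Bigl(\frac{1+\beta}{\ep}\Bigr).\notag
\end{gather}

\begin{prop}\label{prop:c}
For $\mathfrak{c}_g$ we have $\log Z\equiv\sum_k\Psi_k$ modulo $h^{11}$, where
\[
\Psi_k=\Psi(\ep_k,\beta_k)-\frac{\delta_k}{2k},\qquad
1+\beta_k=\sum_{m\mid k}\mu(k/m)\,h^{k-m}.
\]
\end{prop}

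\begin{proof}
Put $y_m=\sum_nx_{mn}/n$. The Jacobian is $1$, and $x_m=\sum_n\mu(n)y_{mn}/n$. The
exponent in \eqref{eq:Z} becomes
$\sum_k\bigl((1+\beta_k)y_k-(e^{y_k}-1)\bigr)/\ep_k$. Now apply \eqref{eq:Gamma} to
each $y_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:chi} (i) and \ref{thm:e} (i)]
Table \ref{tab:c} lists the expansions. For $k>10$ we only need
\begin{equation}\label{eq:large}
\Psi(\ep_k,\beta_k)\equiv\frac{\beta_k^2}{2\ep_k}-\frac{\beta_k^3}{6\ep_k}
-\frac{\beta_k}{2}\pmod{h^{11}}.
\end{equation}
The indices $k>10$ which contribute are $11$, $12$, $14$, $15$, $16$, $18$, $20$,
$21$, $22$, $24$, $27$, $28$, $30$, $36$, $42$, $48$, $54$, $60$. The column sums
are the first line of \eqref{eq:goal}.
\end{proof}

\begin{table}[ht]
\caption{Case of $\mathfrak{c}_g$: the coefficient of $h^n$ in $h\,d\Psi_k/dh$}
\label{tab:c}
\centering\small\renewcommand{\arraystretch}{1.3}
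$\begin{array}{|c|cccccccccc|}\hline
k\backslash n&1&2&3&4&5&6&7&8&9&10\\\hline
1&\f1{12}&&-\f1{120}&&\f1{252}&&-\f1{240}&&\f1{132}&\\
2&\f7{12}&\f{11}{12}&\f{43}{40}&\f{37}{30}&\f{39}{28}&\f{1193}{840}&\f{899}{720}&\f{73}{90}&\f9{220}&-\f{2425}{2772}\\
3&\f16&1&\f{11}{12}&1&\f{25}{18}&1&\f{28}{15}&1&\f{67}{40}&1\\
4&&\f{13}{12}&&\f{29}{12}&&\f{123}{40}&&\f{56}{15}&&\f{123}{28}\\
5&&&\f3{10}&2&\f{25}{12}&&\f7{30}&2&\f{15}4&\\
6&\f16&-\f16&\f{13}{12}&\f83&-\f52&\f{15}4&\f{35}9&-\f{10}9&\f{13}{40}&\f{110}9\\
7&&&&&\f5{14}&3&\f{49}{12}&&&\\
8&&&&\f{25}{12}&&&&\f{89}{12}&&\\
9&&&\f16&&&3&&&\f{83}{12}&\\
10&&&\f3{10}&-\f25&\f{31}{12}&\f3{10}&-\f7{10}&\f{24}5&-\f{99}{20}&\f{131}{12}\\
>10&&\f16&\f16&&\f{29}{42}&\f{1031}{420}&\f{263}{60}&\f{167}{20}&\f{691}{132}&\f{9557}{924}\\\hline
\ell_n&1&3&4&11&6&18&15&27&13&38\\\hline
\end{array}$
\end{table}

\section{The case of $\mathfrak{h}_{g,1}$ and the outer automorphism groups of free groups}
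\label{sec:h}

Put $u_k=1-x_k$ and collect the terms containing $\log u_k$. Then \eqref{eq:Z}
becomes
\begin{equation}\label{eq:Lie}
Z=\int\prod_ke^{-\delta_k/2k}\,u_k^{\gamma_k/\ep_k}\,d\nu_{\ep_k}(u_k),
\end{equation}
where
\[
\gamma_k=-\sum_{m\mid k,\ m<k}\mu(k/m)\,h^{k-m}u_m,\qquad
d\nu_\ep(u)=e^{-(u\log u-u+1)/\ep}\frac{du}{\sqrt{2\pi\ep}}.
\]
The $k$-th factor involves only the $u_m$ with $m\mid k$. So we can integrate from
large $k$ to small $k$, using the same measure each time. Define polynomials
$\lambda_n(s)$ and numbers $\chi_n$ by
\[
G(s,\ep)=\log\int u^s\,d\nu_\ep=\sum_{n\ge1}\lambda_n(s)\,\ep^n,\qquad
\chi_n=\lambda_n(0).
\]

\begin{lem}\label{lem:nu}
{\rm(a)} $\partial_sG(s,\ep)=\ep s\,e^{G(s-1,\ep)-G(s,\ep)}$.

{\rm(b)} $\log\int u^se^{\tau(u-1)/\ep}\,d\nu_\ep
=(e^\tau-1-\tau)/\ep+(s+\frac12)\tau+G(s,\ep e^{-\tau})$.

{\rm(c)} For $n\ge1$, the coefficient of $\ep^n$ in $e^{G(0,\ep)}$ equals the
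coefficient of $v^{-1}$ in $e^{B(2v)-B(v)}\prod_{j=0}^{n-2}(v+j+\frac12)$.
\end{lem}

\begin{proof}
Integration by parts gives $\int u^s\log u\,d\nu_\ep=\ep s\int u^{s-1}d\nu_\ep$,
which is (a). The substitution $u\mapsto e^\tau u$ gives (b). For (c) put $N=1/\ep$
and $v=Nu$, so that
\[
e^{G(0,\ep)}=\frac{e^{-N}}{\sqrt{2\pi N}}\int N^ve^vv^{-v}\,dv .
\]
Expand
$e^{B(2v)-B(v)}=\sum_{n\ge0}d_n/\prod_{j=0}^{n-1}(v+j+\frac12)$. After multiplying
by $\prod_{j=0}^{n-2}(v+j+\frac12)$, we see that $d_n$ is the coefficient of $v^{-1}$
in the statement. By Stirling's series and the duplication formula,
$e^vv^{-v}\sim\sqrt{2\pi}\sum_nd_n/\Gamma(v+n+\frac12)$. The Laplace expansion
$J=\int N^v\,dv/\Gamma(v+n+\frac12)$ has leading term $e^NN^{1/2-n}$. The shift
$v\mapsto v+1$ gives $NJ'=(N+\frac12-n)J$, so $J$ equals its leading term. Hence
$e^{G(0,\ep)}=\sum_nd_n\ep^n$.
\end{proof}

From (c) we obtain
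\begin{multline*}
-\chi_1,\ldots,-\chi_9=\f1{24},\ \f1{48},\ \f{161}{5760},\ \f{367}{5760},\
\f{120257}{580608},\ \f{39793}{45360},\ 4.58504,\ 28.52203,\ 205.83471,
\end{multline*}
the last three being rounded. From (a) we obtain $\deg\lambda_n\le n+1$ by
induction, and
\begin{gather*}
\lambda_1=\f12s^2+\chi_1,\qquad \lambda_2=-\f13s^3+\f14s^2+\chi_2,\qquad
\lambda_3=\f38s^4-\f23s^3+\f{17}{48}s^2+\chi_3,\\
\lambda_4=-\f8{15}s^5+\f{13}8s^4-\f{17}9s^3+\f{41}{48}s^2+\chi_4,\qquad
\lambda_5=\f{125}{144}s^6+\cdots.
\end{gather*}
The identities of the lemma are identities of power series in $\sqrt\ep$ and
$s\sqrt\ep$. They apply to $s=\gamma_k/\ep_k$ because $\gamma_k=O(\sqrt{\ep_k})$.

\begin{remark}
The $\chi_n$ are the rational Euler characteristics of $\Out F_{n+1}$, first
computed in \cite{SV}, although we do not use this. Parts (b) and (c) are close to
the functional equation and the Gamma function expansion of Borinsky and Vogtmann
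\cite{BV1}.
\end{remark}

Let $E$ be the expectation for $u^s\,d\nu_\ep$, normalized to have mass $1$. By (b),
the cumulants of $u$ are
\begin{equation}\label{eq:kappa}
\kappa_1=1+\ep(s+\f12)-\sum_nn\lambda_n(s)\ep^{n+1},\qquad
\kappa_m=\ep^{m-1}+\sum_n(-n)^m\lambda_n(s)\ep^{n+m}\quad(m\ge2).
\end{equation}
Suppose that earlier integrations have produced a factor $e^W$. Take $\ep=\ep_k$
and $s=\gamma_k/\ep_k$. Integration over $u_k$ then replaces $W$ by
\[
I_k[W]=G(s,\ep)-\frac{\delta_k}{2k}+\log E[e^W].
\]
Terms of $W$ without $u_k$ pass through unchanged. Taylor expansion at
$u_k=\kappa_1$ gives
\begin{multline}\label{eq:Taylor}
\log E[e^W]=E[W]+\f12\kappa_2W'^2\\
+\ep^2\bigl(\f12W'W''+\f14W''^2+\f12W'W'''+\f16W'^3+\f12W'^2W''\bigr)
+O(\ep^3)+O(\ep^2\gamma_k^2).
\end{multline}

\begin{proof}[Proof of Theorems \ref{thm:chi} (ii) and \ref{thm:e} (ii)]
We work modulo $t^{19}$, where $u_k-1$ has order $t^k$. For instance, every $u_k$
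may be replaced by $1$ in a coefficient of $h^9$. Write $a=u_1$ and $b=u_2$. Let
$\rho_k$ be $\gamma_k$ divided by its lowest power of $h$, so that
$\rho:=\rho_6=u_3+hb-h^2a$.

\smallskip
{\it Step 1: $k\ge10$.} Here $\ep_k$ and $\gamma_k^2$ are negligible, and
\[
I_k[W]=\frac{\gamma_k^2}{2\ep_k}-\frac{\gamma_k^3}{3\ep_k}-\frac{\delta_k}{2k}
+W|_{u_k=1+\gamma_k}.
\]
Only $k=10$, $11$, $12$, $14$, $15$, $16$, $18$, $20$, $21$, $22$, $24$, $27$, $28$,
$30$, $32$, $36$, $42$, $48$, $54$ contribute. They leave the exponent
$W_9+W_8+W_7+W_6+W_5+\f1{20}h^6u_4+C$, where
\begin{gather*}
W_9=\f{\rho_{18}^2-1}{36},\qquad W_8=\f{u_8^2-1}{32}+\f{h^4u_8}{24},\qquad
W_7=\f{\rho_{14}^2-1}{28},\\
W_6=\f{\rho_{12}^2-1}{24}+h^6\bigl(\f{u_6}{24}-\f{\rho_{12}^3}{36}\bigr),\qquad
W_5=\f{\rho_{10}^2-1}{20}+h^5\bigl(\f{u_5}{20}+\f{\rho_{15}^2-\rho_{10}^3}{30}\bigr),\\
C=\f1{30}h^5+\f1{36}h^6+\f5{84}h^7+\f5{96}h^8+\bigl(\f1{11}+\f4{135}\bigr)h^9 .
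\end{gather*}

{\it Step 2: $k=9,\ldots,5$.} The first two terms of \eqref{eq:Taylor} suffice, with
$\kappa_1=1+\gamma_k-\frac12\gamma_k^2+\frac23\gamma_k^3+\frac12\ep_k$ and
$\kappa_2=\ep_k$. Put $r=h^2u_4-h^4b$ and
\[
P=\f{\rho^2-1}{12}+h^3\bigl(\f\rho{12}+\f{1-\rho^3+u_3^2}{18}\bigr)
+h^6\bigl(\f{\rho^4}{16}+\f{\rho^2}4+\f\rho{18}\bigr).
\]
We find
\begin{align*}
R_9&=I_9[W_9]=\f1{18}h^3(u_3^2+u_6)+\f1{36}h^6u_6^2+\f{11}{108}h^9,\\
R_8&=I_8[W_8]=\f{u_4^2-1}{16}+h^4\bigl(\f{u_4}{16}+\f{1-u_4^3}{24}\bigr)+\f{25}{48}h^8,\\
R_7&=I_7[W_7]=\f1{14}h^5(a^2+b)+\f{19}{84}h^7,\\
R_6&=I_6[W_6+R_9]=P+\f{r^2}{24}+\f r{12}\bigl(1+h^3\rho+3h^6-\f12h^6\rho^2\bigr)
+\f5{16}h^6-\f1{24}h^8-\f{181}{1080}h^9,\\
R_5&=I_5[W_5]=\bigl(\f1{10}h^3+\f15h^8\bigr)(a^2+b)+\f{11}{30}h^5+\f1{20}h^6b^2
+\f1{15}h^7(u_3-a^3)+\f1{12}h^9 .
\end{align*}

{\it Step 3: $k=4,3$.} For $k=4$, formula \eqref{eq:kappa} gives
\[
\kappa_1=1+h^2b+h^4(2-\f12b^2)+\f23h^6b^3+h^8(\f23-2b^2-\f98b^4),\qquad
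\kappa_2=4h^4+2h^8b^2 .
\]
By \eqref{eq:Taylor}, $R_4=I_4[R_6+R_8+\f1{20}h^6u_4]$ is
\begin{align*}
R_4={}&P+\f1{12}h^5\rho-\f1{24}h^8\rho^2+\f{b^2-1}8+h^2\bigl(\f b8+\f{1-b^3}{12}\bigr)
+h^4\bigl(\f{3b^4}{32}+\f{b^2}4+\f{15}{32}\bigr)\\
&+h^6\bigl(-\f{2b^5}{15}-\f{31b^3}{48}-\f{b^2}{24}+\f b4+\f{137}{240}\bigr)\\
&+h^8\bigl(\f{125b^6}{576}+\f{19b^4}{12}+\f{b^3}{18}+\f{67b^2}{64}+\f{11b}{120}
+\f{229}{288}\bigr)-\f1{1080}h^9 .
\end{align*}
For $k=3$ we have $\kappa_2=3h^3+\f32h^7a^2-\f{41}8h^9$ and
\[
\kappa_1=1+h^2a+\f32h^3-\f12h^4a^2+h^6(\f38+\f23a^3)-\f32h^7a^2-\f98h^8a^4+\f{57}8h^9 .
\]
This time we also need the $\ep^3$ term of \eqref{eq:Taylor}, but only for quadratic
$W$ with $W'=W''=\frac16$. It is
\[
\ep^3\bigl(\f18W''^2+\f14W'^2W''+W'W''^2+\f16W''^3+\f1{24}W'^4+\f12W'^3W''
+\f12W'^2W''^2\bigr)=\f{337}{1152}h^9 .
\]
The whole exponent is now $U=I_3[R_4+R_5]+R_7+C=\sum_{p=0}^5c_pa^p$, where
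\begin{align*}
c_0={}&\f{b^2-1}8+\f{hb}6+h^2\bigl(\f b8+\f{1+b^2-b^3}{12}\bigr)
+h^3\bigl(\f b{10}+\f59\bigr)+h^4\bigl(\f{3b^4}{32}+\f{b^2+b}4+\f{15}{32}\bigr)\\
&+h^5\bigl(\f b{14}-\f{b^2}8+\f{29}{60}\bigr)
+h^6\bigl(-\f{2b^5}{15}-\f{101b^3}{144}+\f{b^2}{120}+\f b3+\f{131}{120}\bigr)
+h^7\bigl(\f b{36}+\f{37}{105}\bigr)\\
&+h^8\bigl(\f{125b^6}{576}+\f{19b^4}{12}+\f{b^3}{18}+\f{233b^2}{192}+\f{7b}{24}
+\f{35}{36}\bigr)-\f{8497}{2970}h^9,\\
c_1={}&\f19h^5+\f29h^8,\\
c_2={}&\f16h+\f1{10}h^3+\f16h^4+h^5\bigl(\f1{14}-\f b{12}\bigr)+\f56h^7
+h^8\bigl(\f15-\f b{12}\bigr),\\
c_3={}&-\f19h^3-\f59h^6+h^7\bigl(\f b9-\f1{15}\bigr),\qquad
c_4=\f18h^5+\f{35}{24}h^8,\qquad c_5=-\f8{45}h^7 .
\end{align*}

{\it Step 4: $k=1$.} We integrate over $a$ before $b$. Put $y=\sqrt b$ and $z=h/y$.
The factor $b^{\gamma_2/\ep_2}$ is $y^{a/h}$. By the substitution in Lemma
\ref{lem:nu} (b), with $\tau=\log y$,
\[
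\log\int e^Uy^{a/h}\,d\nu_h(a)
=\frac{y-1}h+\frac12\log y+\sum_n\chi_nz^n+\log E[e^{U(yu)}],
\]
where $E$ now refers to $d\nu_z(u)$. Let $[p_1\cdots p_j]$ be the joint cumulant of
$u^{p_1},\ldots,u^{p_j}$. Then
\[
\log E[e^{U(yu)}]=c_0+\sum_{j\ge1}\frac1{j!}\sum_{p_1,\ldots,p_j\ge1}
c_{p_1}\cdots c_{p_j}\,y^{p_1+\cdots+p_j}\,[p_1\cdots p_j].
\]
The $j$-th term is $O(h^{2j-1})$, so $j\le5$. Differentiating (b) at $\tau=0$ gives
the moments $[p]=E[u^p]$:
\[
[1]=1+\f12z-\sum_nn\chi_nz^{n+1},\qquad
[p+1]=[1][p]+z\bigl(p-z\f{d}{dz}\bigr)[p].
\]
The moments determine the joint cumulants. To the orders needed, these are
\begin{align*}
[2]&=1+2z+\f13z^2+\f1{12}z^3+\f{23}{180}z^4+\f{199}{576}z^5
+1.31537z^6+6.41302z^7+37.98707z^8,\\
[3]&=1+\f92z+\f{27}8z^2+\f38z^3+\f{171}{640}z^4+\f{19}{32}z^5+2.03373z^6,\\
[4]&=1+8z+\f{44}3z^2+\f{17}3z^3+\f{13}{15}z^4,\qquad
[5]=1+\f{25}2z+\f{1025}{24}z^2,\\
[22]&=4z+10z^2+\f{25}6z^3+\f16z^4-\f{13}{1440}z^5-\f{169}{360}z^6-3.31636z^7,\\
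[23]&=6z+30z^2+34z^3+\f{31}4z^4+z^5,\qquad [24]=8z+68z^2+155z^3,\\
[33]&=9z+72z^2+\f{1293}8z^3,\qquad [12]=2z+2z^2+0z^3,\\
[222]&=32z^2+104z^3+\f{232}3z^4+\f{31}3z^5+\f43z^6,\\
[223]&=60z^2+348z^3+\f{1095}2z^4,\qquad [2222]=400z^3+1648z^4+1858z^5 .
\end{align*}
Of $[13]$, $[25]$, $[34]$, $[122]$, $[224]$, $[233]$, $[2223]$, $[22222]$ we need
only the leading terms $3z$, $10z$, $12z$, $12z^2$, $96z^2$, $108z^2$, $864z^3$,
$6912z^4$. Put $\xi=b-1$. We arrive at an integral in one variable,
\begin{equation}\label{eq:one}
Z=\frac{e^{-1/4}}{\sqrt{4\pi}\,h}\int\exp\Bigl(\sum_{j\ge-2}h^jV_j\Bigr)db,
\end{equation}
where
\begin{align*}
V_{-2}&=-\f12(b\log b-b+1),\qquad V_{-1}=y-1,\qquad V_0=\f14\log b+\f{b^2-1}8,\\
V_1&=\f{y^2}3+\f{\chi_1}y,\qquad
V_2=-\f{y^6}{12}+\f{y^4}{12}+\f{y^2}8+\f y3+\f1{12}+\f{\chi_2}{y^2},\qquad
V_3=-\f{y^3}{18}+\f{y^2}5+\f{11}{18}+\f{\chi_3}{y^3},\\
V_4&=\f{3y^8}{32}+\f{y^4}4+\f{y^2}{18}+\f y5+\f{15}{32}+\f1{72y}+\f{\chi_4}{y^4},\\
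V_5&=-\f{55y^4}{324}+\f{y^3}{15}+\f{y^2}7+\f{55y}{432}+\f{31}{60}+\f{23}{1080y^2}
+\f{\chi_5}{y^5},\\
V_6&=-\f{2y^{10}}{15}-\f{101y^6}{144}+\f{y^4}{120}-\f{7y^3}{81}+\f{y^2}2+\f y7
+\f{2513}{2160}+\f1{120y}+\f{199}{3456y^3}+\f{\chi_6}{y^6},\\
V_7&=-4.008+15.556\,\xi-35.434\,\xi^2,\qquad V_8=-22.145+122.777\,\xi,\qquad
V_9=-196.997 .
\end{align*}
The last six coefficients are within $10^{-3}$ of their exact values. The terms
$h^j\xi^p$ with $j+p>9$ will not be used.

\smallskip
{\it Step 5: $k=2$.} Let $\langle\ \rangle$ be the normalized expectation defined by
\eqref{eq:one}. Since $\xi=-hp_2$, we can write
$\langle\xi^q\rangle=\sum_{n\ge q}m_{q,n}h^n$. For $n\le q+9$ the coefficient
$m_{q,n}$ is an {\it integer}. Indeed, in this range
\[
\langle\xi^q\rangle=Z^{-1}\,\E[(-hp_2)^q\Phi],\qquad
p_2=\ch S^2H-\ch\!\wedge^2\!H .
\]
The expectation has integer coefficients by Lemma \ref{lem:DS}, and
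$Z\in1+h\Z[[h]]$.

Integration by parts in \eqref{eq:one} (the Schwinger--Dyson equation) gives, for
$q\ge0$,
\begin{equation}\label{eq:SD}
\langle\xi^q\log(1+\xi)\rangle=2qh^2\langle\xi^{q-1}\rangle
+2\sum_{j\ge-1}h^{j+2}\Bigl\langle\xi^q\,\frac{dV_j}{db}\Bigr\rangle .
\end{equation}
The coefficient of $h^n$ expresses $m_{q+1,n}$ through $m_{q+2,n},\ldots,m_{n,n}$
and moments of lower order in $h$. For example $m_{1,1}=1$, then
$m_{2,2}=m_{1,1}+2=3$, and $m_{1,2}=\frac12m_{2,2}-\frac12m_{1,1}+1=2$. The formula
for $m_{q,n}$ uses only the terms $h^j\xi^p$ of the exponent with $j+p\le n-q$.
Thus \eqref{eq:SD} fills Table \ref{tab:m} row by row, from right to left. The
rounded coefficients of $V_7$ and $V_8$ are multiplied only by entries from the
first two rows, or by $1$, and cause an error below $0.02$. Rounding each entry to
the nearest integer therefore gives its exact value.

\begin{table}[ht]
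\caption{Case of $\mathfrak{h}_{g,1}$: the integers $m_{q,n}$}\label{tab:m}
\centering\footnotesize\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|rrrrrrrrrrr|}\hline
n\backslash q&1&2&3&4&5&6&7&8&9&10&11\\\hline
1&1&&&&&&&&&&\\
2&2&3&&&&&&&&&\\
3&1&5&7&&&&&&&&\\
4&3&8&25&25&&&&&&&\\
5&1&14&34&90&81&&&&&&\\
6&3&19&82&207&440&331&&&&&\\
7&1&20&120&413&1010&1907&1303&&&&\\
8&14&25&178&846&2546&6051&9835&5937&&&\\
9&11&58&214&1256&5201&14494&32823&48260&26785&&\\
10&196&67&443&1904&9725&35696&94962&202154&264990&133651&\\
11&\ast&426&565&3147&15116&69347&233016&593274&1188447&1428305&669351\\\hline
\end{array}$
\end{table}

Finally, differentiating \eqref{eq:one} with respect to $h$ gives
\[
\sum_n\ell_nh^n=-1+\sum_{j\ge-2}j\,h^j\langle V_j\rangle .
\]
As $V_{-2}=O(\xi^2)$, the entry marked $\ast$ is not needed for $n\le9$. We expand
each $V_j$ in $\xi$ and insert Table \ref{tab:m}. The result is Table \ref{tab:h},
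in which each decimal entry is within $0.1$ of its exact value. Since $\ell_n$ is
an integer, the second line of \eqref{eq:goal} follows.
\end{proof}

\begin{table}[ht]
\caption{Case of $\mathfrak{h}_{g,1}$: the coefficient of $h^n$ in
$\sum_jjh^j\langle V_j\rangle$}\label{tab:h}
\centering\small
$\begin{array}{|c|rrrrrrrrr|}\hline
n&1&2&3&4&5&6&7&8&9\\\hline
j=-2&1.33&1.92&4.78&2.12&6.46&-0.42&29.36&-24.56&261.87\\
j=-1&-0.63&-0.31&-1.09&0.43&-1.41&1.13&-8.22&3.17&-111.98\\
j\ge1&0.29&1.40&3.30&4.46&5.95&14.29&-13.13&-139.61&-1258.88\\\hline
\ell_n&1&3&7&7&11&15&8&-161&-1109\\\hline
\end{array}$
\end{table}

\section{The case of $\mathfrak{a}_g$ and the moduli spaces of curves}\label{sec:a}

\begin{prop}\label{prop:a}
For $\mathfrak{a}_g$ we have $\log Z\equiv\sum_k\Psi_k$ modulo $h^{11}$, where now
\[
\Psi_k=\Psi(\ep_k,\beta_k)+\log(1+\beta_k)-\frac{\delta_k}{2k},\qquad
1+\beta_k=\sum_{m\mid k}\varphi(k/m)\,h^{k-m}.
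\]
\end{prop}

\begin{proof}
The exponent in \eqref{eq:Z} is
$\sum_k\bigl((1+\beta_k)\log(1-x_k)+x_k\bigr)/\ep_k$. Put $1-x_k=e^{y_k}$. Because
of the Jacobian, the $k$-th integral is \eqref{eq:Gamma} with $A+1$ in place of
$A$. This multiplies its value by $\ep_kA=1+\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:chi} (iii) and \ref{thm:e} (iii)]
Table \ref{tab:a} lists the expansions, with \eqref{eq:large} used for $k>10$.
Modulo $h^9$ the indices $k>10$ which contribute are $12$, $14$, $15$, $16$, $18$,
$20$, $21$, $24$, $28$, $30$, $32$, $36$, $42$, $48$. The column sums are the last
line of \eqref{eq:goal}.
\end{proof}

\begin{table}[ht]
\caption{Case of $\mathfrak{a}_g$: the coefficient of $h^n$ in $h\,d\Psi_k/dh$}
\label{tab:a}
\centering\small\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|cccccccc|}\hline
k\backslash n&1&2&3&4&5&6&7&8\\\hline
1&\f1{12}&&-\f1{120}&&\f1{252}&&-\f1{240}&\\
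2&\f5{12}&-\f1{12}&-\f3{40}&\f7{30}&-\f{11}{28}&\f{353}{840}&-\f{179}{720}&-\f{17}{90}\\
3&\f23&2&-\f7{12}&-4&-\f5{18}&8&\f{49}{15}&-16\\
4&\f12&\f{23}{12}&\f94&-\f{19}{12}&-\f{35}6&-\f{163}{40}&\f{49}8&\f{82}5\\
5&&&\f{24}5&8&\f{25}{12}&&-\f{224}{15}&-32\\
6&\f13&\f43&\f{41}{12}&\f{14}3&\f52&-\f{15}4&-\f{119}9&-\f{160}9\\
7&&&&&\f{90}7&18&\f{49}{12}&\\
8&&\f12&\f32&\f{35}{12}&5&\f{45}4&\f{49}4&\f{17}{12}\\
9&&&\f23&&\f{20}3&6&14&24\\
10&&&\f65&\f85&\f{29}{12}&\f{24}5&\f{56}5&\f{104}5\\
>10&&\f13&\f56&\f{13}6&\f{293}{42}&\f{5609}{420}&\f{1289}{60}&\f{507}{20}\\\hline
\ell_n&2&6&14&14&32&54&44&22\\\hline
\end{array}$
\end{table}

\section{Concluding remarks and problems}

\begin{remark}
The calculation contains its own check. The coefficients in \eqref{eq:SD} are far
from integral, yet all $65$ entries of Table \ref{tab:m} must be integers. The same
holds for the column sums of the other three tables.
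\end{remark}

\begin{remark}
The remaining theorem in the introduction of \cite{MSS} concerns non-trivalent
graph homology. Its values are those of Theorem \ref{thm:e} (i) minus the known
numbers of generators of the algebra $\mathcal{A}(\emptyset)$ of trivalent graphs.
It therefore no longer depends on the computer calculations of \cite{MSS}.
\end{remark}

\begin{problem}
Find a recursion with integer coefficients for the numbers $m_{q,n}$.
\end{problem}

\end{document}
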